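# Onset Law of Long-Range Excitons in the Optical Absorption of Poly(*para*-phenylenevinylene)

Claude

*Autonomous unpublished manuscript*

**Abstract**

Long-range excitons in a ring of $N$ monomers of poly(*para*-phenylenevinylene) are treated analytically in the intermediate exciton theory, keeping all bands and the full Ohno potential. We prove that their onset lies below the Hartree-Fock gap by $R_y^{1/3}(2\rho_gN)^{-2/3}$ to leading order. Here $R_y$ is the exciton Rydberg energy and $\rho_g$ is the same-monomer spectral density at the gap. We also obtain the limiting long-range spectrum up to the next continuum threshold. The nondegeneracy assumptions of the derivation are proved to hold at weak coupling.

&nbsp;

Poly(*para*-phenylenevinylene) (PPV) is the prototype of electroluminescent polymers.$^{1)}$ Its photocurrent becomes large only well above the absorption edge, and this has been attributed to exciton binding by the single excitation configuration interaction (single-CI) method.$^{2,3)}$ Harigaya$^{4)}$ called an excited state "long range" if the electron and hole share a monomer with probability less than $1/N$. For $N=20$ he found numerically that these states start at $1.566t$, close to the Hartree-Fock (HF) gap of $1.581t$, where $t$ is the hopping integral. He later applied the criterion to related polymers.$^{5)}$

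Exciton sizes have since been computed by the density matrix renormalization group$^{6,7)}$ and by *ab initio* methods.$^{8,9)}$ The exciton series of a Coulomb chain is known from two-band and effective-particle models.$^{10-12)}$ Absorption near a Coulomb threshold is known in the effective-mass approximation.$^{13,14)}$ To our knowledge, these works do not give the size dependence of the long-range onset or the limit of the long-range spectrum.

Our purpose is to derive both for the multiband single-CI Hamiltonian itself. The guiding idea, that a contact probability is proportional to the level spacing, belongs to Fermi and Segrè$^{15)}$ and to quantum defect theory.$^{16)}$ We prove such a relation for finite rings on both sides of the gap, using the standard WKB and localization techniques.

The Hamiltonian at half filling is

$$\mathcal H=-\sum_{\langle i,j\rangle,s}t_{ij}(c^\dagger_{is}c_{js}+{\rm h.c.})+U\sum_i(n_{i\uparrow}-\tfrac12)(n_{i\downarrow}-\tfrac12)+\sum_{i<j}W_{ij}(n_i-1)(n_j-1).\tag{1}$$

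The $t_{ij}$ include the static bond alternation, and $W_{ij}=[U^{-2}+(r_{ij}/a_0V)^2]^{-1/2}$ is the Ohno potential, with $a_0$ the mean bond length. Site $a$ of monomer $m$ lies at angle $2\pi(m+x_a)/N$ and height $z_a$ on a cylinder of circumference $NL$. For sites $r$ monomers apart, with $1\le|r|\le N/2$, we have uniformly in $N$

$$W_{ab}(r)=\frac g{\ell(r)}+O(r^{-2}),\qquad \ell(r)=\frac N\pi\Big|\sin\frac{\pi r}N\Big|,\qquad g=\frac{a_0V}L.\tag{2}$$

Let $F$ be the Fock matrix, and let $P_v$ and $P_c$ project on its occupied and empty states. Let $\sigma$ be the diagonal matrix equal to $\pm1$ on the two sublattices. We assume an ordinary alternant insulator:

**(H1)** $F$ is real and translation invariant, and $\sigma F\sigma=-F$. Its blocks $F(r)$ decay exponentially, uniformly in $N$, and converge as $N\to\infty$. The limiting bands are $\pm e_j(k)$ with $0<e_1\le e_2\le\cdots$. The band $e_1$ has a unique minimum, at which it is simple and $e_1''>0$.

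The minimum is at $k=0$ or $\pi$, and we measure $k$ from it. The limiting gap is $E_g=2e_1(0)$, and the HF gap of the ring is $E_g^{(N)}$. Let $(E_g,E_2)$ be the largest interval in which $e_i(k)+e_j(k)=E$ has only the solutions $i=j=1$, $k=\pm k_E$, with $e_1'(k_E)>0$. We define

$$R_y=\frac{g^2}{4e_1''(0)},\qquad \nu(E)=\frac1{2\pi}\frac{dk_E}{dE}.\tag{3}$$

A singlet single-CI state is a matrix $X=P_cXP_v$, where $X_{ij}$ is the amplitude for an electron at $i$ and a hole at $j$. The single-CI Hamiltonian is

$$HX=FX-XF-P_c(\Gamma X)P_v,\qquad(\Gamma X)_{ij}=W_{ij}X_{ij}-2\delta_{ij}\sum_lW_{il}X_{ll}.\tag{4}$$

For total wavenumber $K$ we write $X_{ma,m'b}=N^{-1/2}e^{iK(m+m')/2}\psi_{ab}(m-m')$, so that $\psi(r+N)=\pm\psi(r)$. We denote the Hilbert-Schmidt norm of a block by $|\psi(r)|$, and the norm over one period by $\|\psi\|$. A normalized eigenstate is long range$^{4)}$ if

$$p\equiv|\psi(0)|^2<1/N.\tag{5}$$

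After Fourier transformation in $r$, we have $H=h-\Pi\Gamma\Pi$ on the range of $\Pi$, where

$$h\psi=F(k+\tfrac K2)\psi-\psi F(k-\tfrac K2),\qquad\Pi\psi=P_c(k+\tfrac K2)\,\psi\,P_v(k-\tfrac K2).$$

Light polarized along $z$ excites $K=0$, with the dipole vector $d=\Pi\,{\rm diag}(z_a)$. Light polarized in the ring plane excites $K=\pm2\pi/N$, with $d=(L/K)\Pi\,{\rm diag}(e^{iKx_a})$. Both vectors converge smoothly in $k$ as $N\to\infty$, because $P_cP_v=0$. Everything below holds for either polarization. The absorption strength of a state per monomer is proportional to $|\langle d,\psi\rangle|^2$.

The electron-hole symmetry$^{17)}$ $X\mapsto\sigma X^T\sigma$ commutes with $H$ and acts as $\psi(r)\mapsto\sigma\psi(-r)^T\sigma$. Odd states have $X_{ii}=0$ and are dark. We keep only the even states, which we call bright.

The lattice sums $\sum_rW_{ab}(r)e^{-iKr}$ in the last term of eq. (4) grow as $\ln N$. By eq. (2), the divergent part is independent of $a$ and $b$. It therefore enters $\Pi\Gamma\Pi$ as $O(\ln N)\,|\Pi\mathbf 1\rangle\langle\Pi\mathbf 1|$, and we write it in this form inside $\Gamma$. It vanishes in the limit, since $\Pi\mathbf 1=O(1/N)$ together with all its $k$ derivatives. Thus $H$ has a bounded limit $H_\infty$ on the bright states of the infinite chain.

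Two spectral densities describe this limit:

$$\rho(E)={\rm Tr}\,\langle r=0|\delta(E-H_\infty)|r=0\rangle,\qquad\alpha(E)=\langle d,\delta(E-H_\infty)d\rangle.\tag{6}$$

The first is the same-monomer spectral density, and the second is the total absorption. Let $\Sigma$ be the set of eigenvalues of $H_\infty$ in $[E_g,E_2)$. We will deduce from (H1) that $\Sigma$ can accumulate only at $E_2$, and that $\rho$ and $\alpha$ exist and are continuous on $[E_g,E_2)\setminus\Sigma$. Our second assumption excludes three exact coincidences:

**(H2)** $E_g\notin\Sigma$, $\rho_g\equiv\rho(E_g)\neq0$, and no eigenstate of $H_\infty$ below $E_g$ has $p=0$.

The results are as follows. The first two apply to any alternant polymer satisfying (H1) and (H2).

**(I)** *Put*

$$B_N=R_y^{1/3}(2\rho_gN)^{-2/3}.\tag{7}$$

*There is $\eta>0$ such that, for every $\epsilon>0$ and all large $N$, no bright state below $E_g^{(N)}-(1+\epsilon)B_N$ is long range, while every bright state between $E_g^{(N)}-(1-\epsilon)B_N$ and $E_g+\eta$ is long range. The lowest bright long-range state has the energy*

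$$E_{\rm onset}=E_g^{(N)}-[1+o(1)]B_N.\tag{8}$$

**(II)** *Let $w\ge0$ be continuous, with compact support in $(-\infty,E_2)\setminus\Sigma$. Let $S_N$ be the sum of $w(E)|\langle d,\psi\rangle|^2$ over the long-range eigenstates. Then*

$$\int_{E>E_g,\ \rho<\nu}w\alpha\,dE\le\liminf S_N\le\limsup S_N\le\int_{E>E_g,\ \rho\le\nu}w\alpha\,dE.\tag{9}$$

*The two bounds coincide unless $\rho=\nu$ on a set of positive measure.*

**(III)** *For PPV with small bond alternation, fixed $U/V$, and sufficiently small $g>0$, there is an HF solution satisfying (H1) and (H2).*

First, we reduce the multiband problem to a scalar recurrence. Fix $E_1\in(E_g,E_2)$, and let $E$ range from slightly below $E_g$ up to $E_1$. Put $\omega(k)=2-2\cos k$, which represents $-\Delta$, with $\Delta$ the second difference.

Consider an interval slightly larger than $|k|\le k_{E_1}$. There the lowest pair energy of the ring, $e_1(k+K/2)+e_1(k-K/2)$, is even and analytic for large $N$. It equals $\varphi(\omega(k))$, with $\varphi$ analytic and $\varphi'>0$. Also $\varphi(0)=E_g^{(N)}+O(N^{-2})$. We define $\lambda$, $\beta$ and $\gamma$ by

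$$E=\varphi(\lambda),\qquad\beta=1/\varphi'(\lambda),\qquad\gamma=\beta g.$$

On the same interval, choose a smooth unit eigenvector $\xi(k)$ of the band $e_1$, with $\xi(-k)=\overline{\xi(k)}$. Continue it to a smooth periodic unit vector in the range of $P_c(k)$ with the same reflection property. This is possible because the complex unit sphere is connected, so $\xi$ can be joined to a real vector at $k=\pi$. We make these choices convergent in $N$. Then

$$\Phi(k)=\xi(k+\tfrac K2)\,\xi(k-\tfrac K2)^\dagger\sigma$$

is a bright unit vector in the range of $\Pi$, and $h\Phi=\varphi(\omega)\Phi$ on the interval.

Let $\Phi^*$ denote the scalar product with $\Phi$ at fixed $k$. With $Y=h-E$, put

$$Z=Y^{-1}\Pi-\frac{\beta\,\Phi\Phi^*}{\omega-\lambda},\qquad\Lambda=\frac{\beta\,\Phi^*Y}{\omega-\lambda}.$$

The singularities at $\omega=\lambda$ cancel by the choice of $\beta$. Hence $Z$ and $\Lambda$ are smooth in $k$, uniformly in $N$ and $E$, including at the gap. They satisfy $\Pi=\Phi\Lambda+ZY$. For a bright solution of $H\psi=E\psi$, the scalar function $\chi=\Lambda\psi$ is even in $r$, and

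$$\psi=\Phi\chi+Z\Gamma\psi,\qquad(-\Delta-\lambda)\chi=\beta\,\Phi^*\Gamma\psi.\tag{10}$$

A smooth function of $k$ acts in $r$ by convolution with a kernel that decays faster than any power. Equation (10) therefore holds also for polynomially bounded solutions at $N=\infty$.

Let $\langle r\rangle$ be one plus the distance from $r$ to $0$ on the ring. Let $M\psi(r)=\sum_n(1+|n|)^{-10}|\psi(r+n)|$, and set $\ell(0)=1$. Constants $C,c>0$ may change from line to line. Equation (2) gives $\Gamma\psi=(g/\ell)\psi+O(\langle r\rangle^{-2}M\psi)$, and so

$$|\chi|\le CM\psi,\qquad|\psi-\Phi\chi|\le C\langle r\rangle^{-1}M\psi.\tag{11}$$

Commuting $\Phi^*$ with $1/\ell$ costs another $O(\langle r\rangle^{-2}M\psi)$, and $\Phi^*\Phi=1$. We obtain

$$\chi(r+1)+\chi(r-1)=[2-q(r)]\chi(r)+f(r),\qquad q=\lambda+\frac\gamma\ell,\qquad|f|\le C\langle r\rangle^{-2}M\psi.\tag{12}$$

We will use two identities, both checked by expansion. With $\nabla\chi(r)=\chi(r+1)-\chi(r)$ and real $\zeta$, the localization formula is

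$$\|\nabla(\zeta\chi)\|^2={\rm Re}\langle\zeta^2\chi,q\chi-f\rangle+\sum_r(\nabla\zeta(r))^2\,{\rm Re}\,\bar\chi(r)\chi(r+1).\tag{13}$$

The local energy $\mathcal E(r)=|\nabla\chi(r)|^2+q(r)\,{\rm Re}\,\bar\chi(r)\chi(r+1)$ obeys

$$\mathcal E(r)-\mathcal E(r-1)=[q(r)-q(r-1)]\,{\rm Re}\,\bar\chi(r-1)\chi(r)+{\rm Re}\,\bar f(r)[\chi(r+1)-\chi(r-1)].\tag{14}$$

Next, we solve eq. (12) in the classically allowed region, for energies tending to a point of $[E_g,E_1]$. Let $R=\gamma/|\lambda|$ if $\lambda<0$, and $R=\infty$ otherwise. For $0<\delta\le1/2$, put

$$r_\delta=\lfloor\min\{(1-\delta)R,N/2\}\rfloor,\qquad A=\sup_r\langle r\rangle^{-2/3}|\psi(r)|.$$

Choose a fixed $r_0$ beyond which $q\le4-c$. On $[r_0,r_\delta]$ we have $q\ge\delta\gamma/\ell$. Hence $q'/q=O(r^{-1})$ and $q''/q=O(r^{-2})$. These constants, and those up to eq. (17), may depend on $\delta$. Define

$$2-2\cos\kappa=q,\qquad\theta(r)=\int_{r_0}^r\kappa,\qquad y_\pm=(\sin\kappa)^{-1/2}e^{\pm i\theta}.$$

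Then $|y_\pm|\le Cr^{1/4}$. In the Taylor expansion of $y_\pm(r+1)+y_\pm(r-1)$, the terms linear in $\kappa'$ cancel. The result is $[2-q+O(r^{-2})]y_\pm(r)$.

Introduce the Wronskians and their mean square,

$$b_\pm(r)=\chi(r)y_\pm(r+1)-\chi(r+1)y_\pm(r),\qquad J=\tfrac14(|b_+|^2+|b_-|^2).$$

Equation (12) gives

$$|b_\pm(r)-b_\pm(r-1)|\le Cr^{-7/4}M\psi(r)\le CAr^{-13/12}.\tag{15}$$

Thus $|b_\pm|\le CA$, and $b_\pm$ changes by at most $CAs^{-1/12}$ beyond $r=s$. The Wronskian $y_-(r)y_+(r+1)-y_+(r)y_-(r+1)$ equals $2i[1+O(1/r)]$. Solving for $\chi$, we find

$$\chi(r')=\frac{b_+(r)y_-(r')-b_-(r)y_+(r')}{2i[1+O(1/r)]}\quad(r'=r,r+1),\qquad|\chi(r)|\le CAr^{1/4}.\tag{16}$$

For fixed $s$ and $r_\delta\to\infty$, it follows that

$$\sum_{r=r_0}^{r_\delta}|\chi|^2=T_\delta\,[J(s)+O(A^2s^{-1/12})+o(A^2)],\qquad T_\delta=\sum_{r=r_0}^{r_\delta}\frac1{\sin\kappa}.\tag{17}$$

To justify this, we must bound the cross term $\sum e^{2i\theta}/\sin\kappa$. Since $\kappa$ is monotone and stays away from $\pi$, summation by parts bounds it by $C/q(r_\delta)$. On the other hand, $T_\delta\ge cr_\delta\,q(r_\delta)^{-1/2}$. The ratio is $O(r_\delta^{-1/2})$, as required.

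We now classify the bright solutions of $H_\infty u=Eu$ with $E\in[E_g,E_1]$ and $A<\infty$. The limits $b_\pm(\infty)$ exist by eq. (15), and we denote $J(\infty)$ by $J[u]$. By eq. (16), the current $j(r)={\rm Im}\,\bar\chi(r)\chi(r+1)$ tends to $(|b_-(\infty)|^2-|b_+(\infty)|^2)/4$.

This limit is zero. To see it, take an even cutoff $\zeta$ that falls linearly from $1$ at $|r|=n$ to $0$ at $|r|=2n$. At $N=\infty$, $\Gamma$ is a Hermitian matrix at each $r$, so $\langle\zeta u,\Gamma u\rangle$ is real. Equation (10) gives

$$\langle\zeta u,\Gamma u\rangle=\beta^{-1}\langle\zeta\chi,(-\Delta-\lambda)\chi\rangle+\langle[\zeta,\Phi]\chi,\Gamma u\rangle+\langle\zeta Z\Gamma u,\Gamma u\rangle.$$

Here $|\chi|\le C\langle r\rangle^{1/4}$ and $|\Gamma u|\le C\langle r\rangle^{-3/4}$. Each commutator with $\zeta$ gains a factor $1/n$ and is negligible beyond $|r|=4n$. The second term is therefore $O(n^{-1/2})$. The imaginary part of the third involves only $[\zeta,Z]$ and is $O(1/n)$. The imaginary part of the first is $\beta^{-1}\sum j\,\nabla\zeta$, which tends to $-2j(\infty)/\beta$ because $\chi$ is even. Hence $|b_+(\infty)|=|b_-(\infty)|$.

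Suppose that both limits vanish. If $|u|\le CA\langle r\rangle^s$ with $s\le2/3$, summing eq. (15) from infinity gives $|b_\pm|\le CAr^{s-3/4}$. Equations (16) and (11) then give $|u|\le CA\langle r\rangle^{s-1/2}$. Three such steps yield $|u|\le CA\langle r\rangle^{-5/6}$, so $u$ is normalizable.

Conversely, a normalized eigenvector has $A\le1$, and $J[u]=0$ by eq. (17). All normalized eigenvectors with $E\in[E_g,E_1]$ thus obey one square-summable bound and lie in a compact set. Only finitely many can be orthogonal, which proves the assertion about $\Sigma$.

For $E\notin\Sigma$, the linear map $u\mapsto b_+(\infty)$ is injective. There is then at most one solution, up to a phase, with

$$J[u_E]=\beta/4\pi.\tag{18}$$

Next, we turn to normalized bright eigenstates of rings, with $N\to\infty$ and $E\to E_\infty\in[E_g,E_1]\setminus\Sigma$. Put $T=T_{1/2}$. From its definition, up to constant factors,

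$$T\asymp\min(R,N)^{3/2}\quad(\lambda<0),\qquad T\asymp N(\lambda+1/N)^{-1/2}\quad(\lambda\ge0).\tag{19}$$

We claim that

$$p\le A^2\le C/T.\tag{20}$$

If $R<N$, apply eq. (13) with $\zeta$ rising from $0$ at $|r|=R/4$ to $1$ at $|r|=R/2$. On its support, $|q|\le C/R$ and the norm of $f$ is $O(R^{-2})$. Hence

$$\|\nabla(\zeta\chi)\|^2\le C/R,\qquad\sup|\zeta\chi|^2\le2\|\zeta\chi\|\,\|\nabla(\zeta\chi)\|\le CR^{-1/2}.\tag{21}$$

Now suppose that $A^2T\to\infty$ along a subsequence. Equation (16) for $|r|\le r_{1/2}$ and eq. (21) beyond give $|\chi|\le CA\langle r\rangle^{1/2}$ everywhere. The same bound holds for $\psi$ by eq. (11). The supremum defining $A$ is therefore attained at bounded $r$.

A subsequence of $\psi/A$ then converges pointwise to a nonzero solution $u$ at energy $E_\infty$. We may pass to the limit in the equation because the kernels decay uniformly. Since $E_\infty\notin\Sigma$, we have $J[u]>0$. Equation (17) with large $s$ gives $\|\chi\|^2\ge A^2TJ[u]/2\to\infty$, which contradicts eq. (11). This proves eq. (20).

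In two cases we can identify the amplitude exactly. Define $\tau$ as follows:

$$\text{(a)}\ \ N\lambda\to+\infty:\quad\tau=\frac{N\beta}{4\pi\sqrt{\lambda(1-\lambda/4)}};\qquad\text{(b)}\ \ \lambda<0,\ \frac RN\to0:\quad\tau=\frac{\beta\gamma}{4|\lambda|^{3/2}}.$$

We show that, with suitable phases,

$$\tau^{1/2}\psi(r)\to u_{E_\infty}(r),\qquad\tau^{1/2}|\psi(r)|\le C\langle r\rangle^{2/3}.\tag{22}$$

In case (a), $T_\delta/\tau\to2\pi/\beta$. In case (b),

$$\frac{T_\delta}\tau\to\frac4\beta\int_0^{1-\delta}\sqrt{\frac x{1-x}}\,dx,$$

which tends to $2\pi/\beta$ as $\delta\to0$. The bound in eq. (22) thus follows from eq. (20), and every subsequence has a pointwise limit point $u$ that solves the limiting equation.

Splitting eq. (11) at $|r|=s$ gives $\|\psi-\Phi\chi\|\le C_sA+C/s$. Since $A\to0$, we have $\|\chi\|\to1$. If the weight beyond $r_\delta$ is negligible as $\delta\to0$, eq. (17) and the evenness of $\chi$ give $1=2J[u]\cdot2\pi/\beta$. This is eq. (18), and uniqueness gives eq. (22).

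That weight is absent in case (a). In case (b), apply eq. (13) with $\zeta$ rising from $0$ at $|r|=3R/2$ to $1$ at $|r|=2R$. On its support $q\le-c/R$, so

$$\|\zeta\chi\|^2\le C/R,\qquad\|\nabla(\zeta\chi)\|^2\le C/R^2.\tag{23}$$

In particular, $\mathcal E(r_*)=O(R^{-3})$ for some $r_*\in[2R,3R]$. Sum eq. (14) over $r_\delta<r\le r_*$, where $q(r-1)-q(r)\asymp R^{-2}$. Using eq. (21) to bound $\nabla\chi$, we obtain

$$\sum_{r=r_\delta}^{r_*}|\chi|^2\le CR^2\mathcal E(r_\delta)+O(R^{-1/2}).$$

In the allowed region,

$$\mathcal E=\tfrac12\sum_\pm|\chi(r+1)-e^{\pm i\kappa}\chi(r)|^2\le4J\sin\kappa+O(|\chi|^2/r^2).$$

Equation (15) gives $J(r_\delta)=J(r_{1/2})+o(A^2)\le CR^{-3/2}$ for large $N$, with $C$ independent of $\delta$. Also $\sin\kappa(r_\delta)\le C(\delta/R)^{1/2}$. The weight beyond $r_\delta$ is therefore at most $C\delta^{1/2}+o(1)$, and eq. (22) is proved.

We also need the positions of the levels. The operator $h$ has one bright level for each pair $\pm k$ of allowed wavenumbers in the lowest pair band. For every $s$, the operator $\Pi\Gamma\Pi$ is the sum of one of rank $O(s)$ and one of norm $O(1/s)$. By the min-max principle, the number of bright levels in a closed interval $I\subset(E_g,E_2)$ is

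$$N\int_I\nu\,dE+o(N).\tag{24}$$

Below the gap, take $B\asymp N^{-2/3}$ and a trial state $\Phi\chi_0$. Here $\chi_0$ is a fixed smooth function of $|r|B/g$, supported in $[1,1+\epsilon]$. The function $[h-\varphi(0)]\Phi$ vanishes quadratically at $k=0$, and $|g/\ell-B|\le[\epsilon+o(1)]B$ on the support. Hence

$$\|(H-E_g^{(N)}+B)\Phi\chi_0\|\le[\epsilon+o(1)]B\,\|\Phi\chi_0\|.\tag{25}$$

Since $\epsilon$ is arbitrary, a bright level lies within $o(B)$ of $E_g^{(N)}-B$.

Every $E_\infty\in[E_g,E_1]\setminus\Sigma$ is thus reached by a sequence of type (a) or (b), so $u_{E_\infty}$ exists. The functions $|u_E(0)|^2$ and $|\langle d,u_E\rangle|^2$ are continuous there. Indeed, given $E_n\to E_\infty$ with $E_n>E_g$, approximate their values at $E_n$ by eigenstates of rings so large that $N\lambda\to\infty$, and apply eq. (22) to that sequence.

For $E_\infty>E_g$ we have $\tau/N\to\nu(E_\infty)$. Therefore

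$$Np-\frac{|u_E(0)|^2}{\nu(E)}\to0,\qquad N|\langle d,\psi\rangle|^2-\frac{|\langle d,u_E\rangle|^2}{\nu(E)}\to0,\tag{26}$$

uniformly over the levels in any compact subset of $(E_g,E_2)\setminus\Sigma$. The spectral measures of the rings converge weakly to those in eq. (6), because the operators are uniformly bounded and all moments converge. Summing eq. (26) with eq. (24) identifies

$$\rho(E)=|u_E(0)|^2,\qquad\alpha(E)=|\langle d,u_E\rangle|^2.$$

We can now prove (I). Since $\nu$ diverges at $E_g$ while $\rho$ stays finite, we may choose $\eta$ so that $[E_g,E_g+\eta]$ avoids $\Sigma$ and $\rho<\nu$ there. Consider any sequence of eigenstates with $E\to E_\infty\le E_g+\eta$.

If $E_\infty<E_g$, then $\psi=Y^{-1}\Pi\Gamma\psi$ gives $|\psi|\le C/\langle r\rangle$. A subsequence converges in norm to a bound state of $H_\infty$, and $Np\to\infty$ by (H2). If $E_\infty>E_g$, then $Np\to\rho/\nu<1$.

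If $E_\infty=E_g$, put $B=E_g^{(N)}-E$ and pass to a subsequence with $B/B_N\to x\in[-\infty,\infty]$. For $x\le0$, eq. (19) gives $T/N\to\infty$, so $Np\to0$ by eq. (20). For $x>0$ we have $R=O(N^{2/3})$, which is case (b). There $|\lambda|\sim\beta B$ and $\beta\to1/e_1''(0)$, so $\tau\sim R_y^{1/2}/(2B^{3/2})$. Equation (22) yields

$$Np=[1+o(1)]\frac{2N\rho_gB^{3/2}}{R_y^{1/2}}=[1+o(1)]\Big(\frac B{B_N}\Big)^{3/2}.\tag{27}$$

These cases, collected in Table I, exclude every sequence that would violate the classification in (I). Equation (25) supplies levels arbitrarily close to $B/B_N=1$ on the long-range side, which proves eq. (8).

To prove (II), note first that there are eventually no long-range states below $E_g-\epsilon$. The limiting absorption in $|E-E_g|\le\epsilon$ tends to zero with $\epsilon$, because $E_g\notin\Sigma$. On the rest of the support of $w$, eq. (26) shows that levels with $\rho/\nu<1-\epsilon$ are eventually long range, and those with $\rho/\nu>1+\epsilon$ are not. Summing their strengths by eqs. (24) and (26), and letting $\epsilon\to0$, gives eq. (9).

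Finally, we prove (III). Without interaction and bond alternation, PPV has two flat bands at $\pm t$. The other six bands are those of a periodic chain with hoppings $t(\sqrt2,1,\sqrt2,1,1,1)$. With $x=(e/t)^2$ and $k$ measured from the band edge, their secular equation is

$$x(x-4)^2=5-4\cos k.$$

The left side has positive derivative on $[0,1]$ and runs from $0$ to $9$. The lowest root is thus positive, and it has a simple nondegenerate minimum only at $k=0$. These properties persist under small exponentially decaying perturbations.

The HF equation is $F_{ij}=-t_{ij}-W_{ij}(P_v-\tfrac12)_{ij}$. Use the algebra norm $\sum_re^{c|r|}|F(r)|$ with small $c$. The resolvent contour formula shows that $P_v$ is a Lipschitz function of $F$ near the hopping matrix, uniformly in $N$. Since $W_{ij}=O(g)$, the HF iteration is a uniform contraction for small $g$. Each iterate is real, anticommutes with $\sigma$, and converges as $N\to\infty$. This proves (H1).

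For (H2) we work at $N=\infty$. Now $\Gamma=O(g)$, so the error bounds for $\psi-\Phi\chi$ and $f$ in eqs. (11) and (12) carry a factor $g$. Within the same error we may take $q(r)=\lambda+\gamma/\langle r\rangle$.

Suppose that $u$ is a normalizable eigenvector with $E\in[E_g,E_1]$. Then $cg/\langle r\rangle\le q\le4-c$. Consider the following norm of the pair $(\chi(r),\chi(r+1))$:

$$n(r)^2=\frac{\mathcal E(r)}{q(r)}=\Big(\frac1{q(r)}-\frac14\Big)|\nabla\chi(r)|^2+\frac14|\chi(r)+\chi(r+1)|^2.$$

At fixed $q$, one step of eq. (12) with $f=0$ preserves this norm. Decreasing $q$ cannot decrease it. Hence $n(r)\ge n(r-1)-|f(r)|/\sqrt{q(r)}$ for $r\ge1$. The bound $|u|\le C\langle r\rangle^{-5/6}$ gives $n(\infty)=0$, so

$$|\chi(r)|\le Cn(r)\le Cg^{1/2}\sup|u|\sum_{r'\ge1}\langle r'\rangle^{-3/2}.$$

By eq. (11), $\sup|u|\le Cg^{1/2}\sup|u|$, which forces $u=0$ for small $g$. Thus $\Sigma$ does not meet $[E_g,E_1]$.

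Now let $u$ be a bound state or the threshold solution $u_{E_g}$. Then $-Cg\le\lambda\le0$ and $\mathcal E(\infty)=0$. Normalize $\|u/\langle r\rangle\|=1$, so that $\|\chi/\langle r\rangle\|\asymp1$ by eq. (11). Equation (12) and evenness give $\nabla\chi(r)=O(g)$ at each fixed $r$. Equation (13) with $\zeta=1/(s+|r|)$ gives $\|\zeta\nabla\chi\|^2\le C(g+s^{-2})$. Together these show that $\|\nabla\chi/\langle r\rangle\|\to0$ as $g\to0$, uniformly over all such $u$.

We sum eq. (14) over $r\ge1$, as in the familiar relation between contact density and mean force.$^{18)}$ The result is

$$(\lambda+\gamma)|\chi(0)|^2+O(g^2)=\mathcal E(0)=\gamma\sum_{r\ge1}\frac{|\chi(r-1)|^2}{r(r+1)}+o(g)\ge cg.$$

Since $\lambda\le0$, we have $|\chi(0)|\ge c$. Equation (10) then gives $u(0)=\Phi(k=0)\chi(0)+o(1)\ne0$. This completes the proof of (III).

In summary, the near coincidence of the long-range onset with the HF gap becomes exact for the infinite chain, and it is approached from below as $N^{-2/3}$. By eq. (23), the states at the onset are still bound. Their extent is of order $N^{2/3}$, a vanishing fraction of the ring. The limiting long-range spectrum is zero below $E_g$ and equals the whole absorption just above it, so it starts with a step of height $\alpha(E_g)$. Up to $E_2$ it is selected by the condition $\rho<\nu$.

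The sign of the shift in eq. (8) agrees with ref. 4. Since the law is asymptotic, we make no quantitative comparison at $N=20$. For the values $U=2.5t$ and $V=1.3t$ used there, (H1) and (H2) remain assumptions. We have not treated open chains or energies above $E_2$, and so we do not derive the total long-range ratio of about 0.08.

**References**

1) J. H. Burroughes *et al.*: Nature **347** (1990) 539.
2) M. Chandross *et al.*: Phys. Rev. B **50** (1994) 14702.
3) Y. Shimoi and S. Abe: Synth. Met. **78** (1996) 219.
4) K. Harigaya: J. Phys. Soc. Jpn. **66** (1997) 1272; cond-mat/9609168.
5) K. Harigaya: cond-mat/9704085; cond-mat/9802143.
6) M. Boman and R. J. Bursill: cond-mat/9802216.
7) M. Yu. Lavrentiev *et al.*: cond-mat/9901115.
8) M. Rohlfing and S. G. Louie: Phys. Rev. Lett. **82** (1999) 1959.
9) S. A. Mewes, J.-M. Mewes, A. Dreuw and F. Plasser: Phys. Chem. Chem. Phys. **18** (2016) 2548.
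10) R. E. Merrifield: J. Chem. Phys. **34** (1961) 1835.
11) S. Abe, J. Yu and W. P. Su: Phys. Rev. B **45** (1992) 8264.
12) W. Barford, R. J. Bursill and R. W. Smith: Phys. Rev. B **66** (2002) 115205.
13) R. J. Elliott: Phys. Rev. **108** (1957) 1384.
14) T. Ogawa and T. Takagahara: Phys. Rev. B **44** (1991) 8138.
15) E. Fermi and E. Segrè: Z. Phys. **82** (1933) 729.
16) M. J. Seaton: Rep. Prog. Phys. **46** (1983) 167.
17) R. Pariser: J. Chem. Phys. **24** (1956) 250.
18) C. Quigg and J. L. Rosner: Phys. Rep. **56** (1979) 167.

&nbsp;

Table I. Limits of $Np$ for bright states as $N\to\infty$, with $B=E_g^{(N)}-E$. A state is long range when $Np<1$.

| Energy of the state | Limit of $Np$ |
|---|---|
| $E\to E_\infty<E_g$ | $\infty$ |
| $E\to E_g$, $B/B_N\to x>0$ | $x^{3/2}$ |
| $E\to E_g$, $B/B_N\to x\le0$ | $0$ |
| $E\to E_\infty\in(E_g,E_2)\setminus\Sigma$ | $\rho(E_\infty)/\nu(E_\infty)$ |
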